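\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\def\cA{{\cal A}}
\def\cG{{\cal G}}
\def\cR{{\cal R}}
\def\cZ{{\cal Z}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\PP{{\mathrm P}}
\def\EE{{\mathrm E}}
\def\EB{\overline{\mathrm E}}
\def\ind{{\bf 1}}
\def\Var{{\rm Var}}
\def\Cov{{\rm Cov}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\bp{\noindent{\it Proof. }}
\def\ep{\hfill $\Box$\medskip}

\begin{document}

\title{Queues in interaction with a rapidly varying environment:\\ Stability region, decoupling and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ slow queues whose service is controlled by a fast environment, itself driven by the set of non-empty queues. Under a monotonicity condition on the averaged service rates, we prove that one fixed point equation gives the throughputs at every load, the stability region, and the stationary law of any fixed number of queues, which is close to a product of geometric laws. The queues need not be exchangeable or grouped in classes. The errors are bounded by a power of the largest individual rate, uniformly in $N$. Neither positive recurrence nor global stability of a mean field limit is assumed.

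The results are applied to carrier sensing (CSMA) networks of buffered users with partial interference. We determine the asymptotic stability region and steady state of these networks on every interference graph, and more generally under any hereditary interference constraint. In particular, the global stability and the interchange of limits, previously proved for full interference, hold on all graphs.
\end{abstract}

\section{Introduction and motivation}

This paper has two parts. The first concerns the long-term behavior of many queues coupled through a rapidly varying environment. The second uses it to answer two basic questions about a random access network: which traffic can it carry, and may its users be treated as independent in steady state? Both questions are well understood for large networks in which all users interfere with each other. We answer them for collision-free carrier sensing with an arbitrary pattern of interference.

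\paragraph{Particles in a fast environment}
Bordenave, McDonald and Proutiere \cite{bmp} proved propagation of chaos for slow particles interacting with a fast environment. Their environment was introduced to describe partial interference. Their stationary result rests on two further assumptions: the finite systems are positive recurrent, with tight stationary laws, and the limiting differential equation is globally stable. They could check the second assumption only under full interference. The obstacle is that partial interference destroys stochastic monotonicity. A busier user slows its neighbors down and thereby helps their other neighbors.

We show that, when the particles are queues, a different kind of monotonicity is enough. Suppose that a queue attempts service at mean rate $a_i$ and is served at mean rate $\theta_i(a)$, and let $\xi_i$ be the equilibrium value of $a_i$. The entropy of its law relative to the equilibrium geometric law then grows at rate at most
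$$
-\big(\theta_i(a)-\theta_i(\xi)\big)\log (a_i/\xi_i).
$$
A weighted sum of these terms is non-positive as soon as $\theta$ is a monotone map of $\log a$. This is the case for the reversible environments of Section \ref{sec:crit}.

Most of the work consists in turning this observation into a drift inequality for the finite system. The inequality must hold from every initial state, with no symmetry and no limiting equation to rely on. We obtain it from the entropy of a sparse random sample of the queues, after conditioning on a few of them.

Relative entropy is a classical Lyapunov function for mean field equations, see \cite{afrt,bdfr}. The conditioning in Lemma \ref{le:pin} is the pinning argument of Montanari \cite{mont} and of Raghavendra and Tan \cite{rt}. The proof of Theorem \ref{th:dec} ends with a comparison of generators, as in Stein's method (see \cite{ying}).

\paragraph{Random access with buffers and partial interference}
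When all users always have packets to send, a CSMA network has a product-form stationary law \cite{boor}. The resulting throughput map can be inverted by convex optimization \cite{jw}. With buffers that may empty, the product form is lost. Van de Ven, Borst, van Leeuwaarden and Proutiere \cite{ven} found exact stability conditions in special cases, including full interference, and showed the difficulties that arise in general. Fixed point descriptions of unsaturated networks were proposed by Kai and Zhang \cite{kai} and by Laufer and Kleinrock \cite{lk}. For many users sharing one channel, the asymptotic stability region was found in \cite{aloha}.

The closest work is that of Cecchi, Borst, van Leeuwaarden and Whiting \cite{cblw}. For users grouped in classes on an arbitrary graph, they derive the mean field equation and identify its fixed point. They prove global stability, positive recurrence and convergence of the stationary laws when the graph is complete. To our knowledge these three properties have remained open for general graphs.

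Section \ref{sec:app} proves all three. It also establishes instability outside the predicted region and gives the throughputs in overload. The main statement, Theorem \ref{th:csma}, needs no classes, and its constants do not depend on the graph or on the number of users.

As in \cite{boor,jw,ven,cblw}, sensing is instantaneous and there are no collisions. Our results therefore do not settle the global stability of exponential back-off under partial interference, which is the model of \cite{bmp}.

\paragraph{Notations}
We write $\N=\{0,1,\ldots\}$, $e_i$ for the $i$-th unit vector, and $\|\cdot\|$ for the $\ell^1$ norm of vectors and measures. For a set $I$ of indices, $Q_I=(Q_i)_{i\in I}$ and $\nu(I)=\sum_{i\in I}\nu_i$. The letter $C$ denotes a positive constant that depends only on the parameter $\kappa$ below. The letter $D$ denotes a constant that may depend on the whole system, but not on time or on the initial state. Both may change from line to line.

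\section{A system of queues in a varying environment}\label{sec:model}

We describe the system and state the results. The proofs are in Section \ref{sec:proofs}.

\subsection{Model description}

\paragraph{The particles}
There are $N$ particles, evolving in continuous time. Particle $i$ is a queue of length $Q_i(t)\in\N$, with Poisson arrivals of rate $\lambda_i>0$. It also has a Poisson clock of rate $\nu_i>0$. We set
$$
X_i(t)=\ind\{Q_i(t)>0\},\qquad a(t)=(\nu_iX_i(t))_{i\le N}\in\cA:=\prod_i[0,\nu_i].
$$

\paragraph{The environment}
The environment $Z(t)$ takes values in a finite set $\cZ$. We are given functions $\chi_i:\cZ\to\{0,1\}$, maps $\sigma_i:\cZ\to\cZ$, and a Markov generator $K$ on $\cZ$. When clock $i$ rings and $Q_i>0$, the queue $Q_i$ decreases by $\chi_i(Z)$ and the environment jumps to $\sigma_i(Z)$. When it rings and $Q_i=0$, nothing happens. In addition, $Z$ jumps according to $K$. All sources of randomness are independent, and we suppose that the Markov process $(Q,Z)$ is irreducible.

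If the attempt rates are frozen at $a\in\cA$, the environment has generator
$$
K_af(z)=Kf(z)+\sum_i a_i\big(f(\sigma_i(z))-f(z)\big).
$$

\paragraph{Assumptions}
They involve two parameters, $\kappa\ge1$ and $\eps\in(0,1]$.
\begin{itemize}
\item[A0.] The particles are slow: $\nu_i\le\eps$ and $1/\kappa\le\lambda_i/\nu_i\le\kappa$ for all $i$, and $\sum_i\nu_i\le\kappa$.
\item[A1.] The environment is fast: each $K_a$ has an invariant law $\pi_a$, and for some function $g$,
$$
\|e^{\tau K_a}(z,\cdot)-\pi_a\|\le g(z)/\tau\qquad(a\in\cA,\ z\in\cZ,\ \tau>0).
$$
Moreover there is $t_0$ such that $\EE_x\,g(Z(t))\le\kappa$ for all $t\ge t_0$ and all initial states $x$.
\end{itemize}
Define the averaged availability and service rate of particle $i$ by
$$
b_i(a)=\sum_z\pi_a(z)\chi_i(z),\qquad \theta_i(a)=a_ib_i(a).
$$
\begin{itemize}
\item[A2.] The interaction is of mean field type: $b_i\ge1/\kappa$ on $\cA$, and for every random $a\in\cA$ and deterministic $a'\in\cA$,
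$$
\EE|b_i(a)-b_i(a')|\le\kappa\sup_{f\in[-1,1]^N}\EE\Big|\sum_jf_j(a_j-a'_j)\Big|.
$$
In particular $|b_i(a)-b_i(a')|\le\kappa\|a-a'\|$ on $\cA$.
\item[A3.] Monotonicity: there are weights $w_i\in[1/\kappa,1]$ such that, for all $a,a'\in\cA$ with positive coordinates,
$$
\sum_iw_i\big(\theta_i(a)-\theta_i(a')\big)\log\frac{a_i}{a'_i}\ \ge\ \frac1\kappa\max_i\big(b_i(a)-b_i(a')\big)^2 .
$$
\end{itemize}
These assumptions are in force in Sections \ref{sec:model} and \ref{sec:proofs}. A criterion implying A1--A3 is given in Section \ref{sec:crit}.

\subsection{Main results}

If queue $i$ finds the environment available with probability $b_i$, then its mean attempt rate should be $\lambda_i/b_i$, unless it saturates. This suggests the following equation.

\begin{lemma}\label{le:fix}
There is a unique $\xi\in\cA$ such that
\begin{equation}\label{eq:fix}
\xi_i=\min\big(\nu_i,\ \lambda_i/b_i(\xi)\big)\quad\mbox{for all }i.
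\end{equation}
\end{lemma}

\bp Existence follows from A2 and Brouwer's theorem. Let $\xi$ and $\xi'$ be two solutions. If $\xi_i>\xi'_i$, then $\xi'_i<\nu_i$, so $\theta_i(\xi')=\lambda_i\ge\theta_i(\xi)$. By this and the symmetric statement, every term on the left of A3 is non-positive. Hence $b(\xi)=b(\xi')$, and $\xi=\xi'$ by (\ref{eq:fix}). \ep

We write
$$
b_i^*=b_i(\xi),\qquad \gamma_i=\theta_i(\xi)=\min(\lambda_i,\nu_ib_i^*),\qquad \rho_i=\xi_i/\nu_i\in[1/\kappa,1].
$$
Let $M_i(t)$ be the number of departures from queue $i$ up to time $t$. The first result holds at every load.

\begin{theorem}\label{th:thru}
From every initial state, almost surely, for all $i$,
$$
\limsup_{t\to\infty}\Big|\frac{M_i(t)}{t}-\gamma_i\Big|\le C\eps^{1/15}\nu_i .
$$
\end{theorem}

The second result locates the stability region.

\begin{theorem}\label{th:stab}
There is $C_0$, depending only on $\kappa$, with the following properties.
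\begin{itemize}
\item[(a)] If $\lambda_i<\nu_i(b_i^*-C_0\eps^{1/15})$ for all $i$, then $(Q,Z)$ is positive recurrent.
\item[(b)] If $\lambda_i>\nu_i(b_i^*+C_0\eps^{1/15})$ for some $i$, then $Q_i(t)$ almost surely grows linearly, and $(Q,Z)$ is transient.
\end{itemize}
\end{theorem}

\subsection{Stationary regime}

The queues that are not saturated decouple, whether or not the others are overloaded.

\begin{theorem}\label{th:dec}
Let $I$ be a set of particles with $\eta:=\min_{i\in I}(b_i^*-\lambda_i/\nu_i)>0$. For every initial state $x$ and every $n\in\N^I$,
$$
\limsup_{T\to\infty}\Big|\frac1T\int_0^T\PP_x(Q_I(t)=n)\,dt-\prod_{i\in I}(1-\rho_i)\rho_i^{n_i}\Big|\le\frac{C|I|\,\eps^{1/15}}{\eta}.
$$
In particular, if $(Q,Z)$ is positive recurrent, the stationary probability of $\{Q_I=n\}$ satisfies the same bound.
\end{theorem}

We have not tried to optimize the exponent $1/15$.

\section{Proof of Theorems \ref{th:thru}, \ref{th:stab} and \ref{th:dec}}\label{sec:proofs}

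Throughout this section,
$$
\delta=\eps^{1/7},\qquad \ell=1+\log(1/\delta),\qquad \alpha=\eps^{1/15},
$$
so that $\delta\le\alpha$ and $\delta\ell\le C\alpha^2$. Define
$$
W(q)=\sum_iw_i\,q_i\log\frac1{\rho_i}\ge0,\qquad d_T(x)=\max_i\frac1T\int_0^T\EE_x|b_i(a(t))-b_i^*|\,dt .
$$
The three theorems will follow from one drift inequality. It says that a lasting departure of the environment from equilibrium forces $W$ to decrease.

\begin{prop}\label{pr:key}
For every initial state $x=(q,z)$ and every $T\ge2$,
\begin{equation}\label{eq:key}
\EE_xW(Q(T))-W(q)\le T\Big(C\alpha^2-\frac{d_T(x)^2}{C}\Big)+D\log T .
\end{equation}
\end{prop}

\subsection{Proof of Proposition \ref{pr:key}}

\subsubsection{Step 1: Averaging of the environment}

\begin{lemma}\label{le:avg}
For every initial law, every set $I$, every $i$ and every $t\ge t_0+1/\delta$,
$$
\EE\Big|\EE\big[\chi_i(Z(t))-b_i(a(t))\,\big|\,Q_I(t)\big]\Big|\le C\big(\delta+\nu(I)/\delta\big).
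$$
\end{lemma}

\bp Put $\tau=1/\delta$ and $s=t-\tau$. We must bound $\EE[G(Q_I(t))(\chi_i(Z(t))-b_i(a(t)))]$ for functions $G$ with $|G|\le1$.

Let $Z'$ start from $Z(s)$ at time $s$ and use the same clocks and the same randomness for $K$ as $Z$, but with each $X_j$ frozen at the value $X_j(s)$. Given the past at time $s$, the process $Z'$ has generator $K_{a(s)}$. By A1,
$$
\big|\EE\big[G(Q_I(s))\big(\chi_i(Z'(t))-b_i(a(s))\big)\big]\big|\le\kappa/\tau .
$$

For $r\in[s,t]$ we have $\PP(X_j(r)\ne X_j(s))\le(\lambda_j+\nu_j)\tau\le C\eps\tau$. The processes $Z$ and $Z'$ agree until some clock $j$ rings at a time $r$ with $X_j(r-)\ne X_j(s)$. Hence $\PP(Z(t)\ne Z'(t))\le C\eps\tau^2$. By A2, $\EE|b_i(a(t))-b_i(a(s))|\le C\eps\tau$. Finally, $\PP(Q_I(t)\ne Q_I(s))\le C\nu(I)\tau$. Adding these errors proves the lemma, since $\eps\tau^2=\delta^5$. \ep

Now fix $x=(q,z)$ and $T\ge2$. To make the entropies below regular, we perturb the initial state. With probability $1-\zeta$ the process starts at $x$. With probability $\zeta$ it starts at $(q',z)$, where the $q'_i$ are independent and $\PP(q'_i=n)=2^{-n-1}$. We prove (\ref{eq:key}) for this initial law, with $\EE W(Q(0))$ in place of $W(q)$, for all small $\zeta$ and with constants independent of $\zeta$. Letting $\zeta\to0$ then gives the proposition.

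We write $\EB$ for the expectation when, in addition, the time $t$ is uniform on $[0,T]$.

\subsubsection{Step 2: Conditioning on a few particles}

\begin{lemma}\label{le:pin}
There is a set $J$ with $\nu(J)\le\delta^3$ such that, with
$$
\hat a=\EB[a\mid X_J],\qquad \tilde a=(1-\delta)\hat a+\delta\nu,
$$
we have $\EB|b_i(a)-b_i(\tilde a)|\le C\delta$ for every $i$.
\end{lemma}

\bp All variances and covariances are taken under $\EB$. Let $n=\lceil\delta^{-4}\rceil$. Choose indices $j_1,\ldots,j_n$ independently, with probabilities proportional to $\nu$. For given indices let $\cG_k=\sigma(X_{j_1},\ldots,X_{j_k})$. Since the variance of an indicator is at most $1$, the Cauchy--Schwarz inequality gives, for every $l$,
$$
\EB\,\Var(X_l|\cG_k)-\EB\,\Var(X_l|\cG_{k+1})=\EB\,\Var\big(\EB[X_l|\cG_{k+1}]\,\big|\,\cG_k\big)\ge\EB\big[\Cov(X_l,X_{j_{k+1}}|\cG_k)^2\big].
$$
The sum of the left side over $0\le k<n$ is at most $1$. Multiply by $\nu_l$, sum over $l$, and average over the indices. We find $k<n$ and $J=\{j_1,\ldots,j_k\}$ such that
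$$
\sum_{j,l}\nu_j\nu_l\,\EB\big[\Cov(X_j,X_l|X_J)^2\big]\le\kappa^2\delta^4 .
$$
Note that $\nu(J)\le\eps\delta^{-4}=\delta^3$.

Put $\Gamma=\sum_{j,l}\nu_j\nu_l|\Cov(X_j,X_l|X_J)|$. By Cauchy--Schwarz again, $\EB\,\Gamma\le\kappa^2\delta^2$. For every $f\in[-1,1]^N$,
$$
\EB\Big[\,\Big|\sum_jf_j(a_j-\tilde a_j)\Big|\ \Big|\ X_J\Big]\le\sqrt\Gamma+\kappa\delta .
$$
Apply A2 conditionally on $X_J$ and take expectations. \ep

We regard $\tilde a$ as a function of $Q_J$ that does not depend on time, and we set
$$
\beta_i=b_i(\tilde a),\qquad \varphi_i=\log(\tilde a_i/\xi_i).
$$
We shall use the bounds
\begin{equation}\label{eq:bounds}
\delta\nu_i\le\tilde a_i\le\nu_i,\qquad 0\le\tilde a_i-\hat a_i\le\delta\nu_i,\qquad |\varphi_i|\le C\ell .
\end{equation}

\subsubsection{Step 3: Entropy production of one particle}

Fix a set $I\supset J$. Let $p_t$ be the law of $Q_I(t)$, and define, for $n\in\N^I$,
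$$
h_t(n)=p_t(n)\prod_{i\in I}\rho_i^{-n_i},\qquad H_I(t)=\sum_np_t(n)\log h_t(n).
$$
Let $\hat\beta_i(n)=\EE[\chi_i(Z(t))\mid Q_I(t)=n]$, which depends on $t$. The forward equation for $p_t$ gives
\begin{equation}\label{eq:H}
H_I(T)-H_I(0)=\sum_{i\in I}\int_0^T(A_i+B_i)\,dt,
\end{equation}
where, omitting $t$,
$$
A_i=\lambda_i\sum_np(n)\log\frac{p(n+e_i)}{\rho_i\,p(n)},\qquad
B_i=\nu_i\sum_{n:\,n_i>0}\hat\beta_i(n)\,p(n)\log\frac{\rho_i\,p(n-e_i)}{p(n)} .
$$
To justify (\ref{eq:H}), observe that $p_t(n)\ge\zeta2^{-\|n\|-N}e^{-Ct}$, since with probability at least $e^{-Ct}$ no queue moves before time $t$. Thus $|\log h_t(n)|$ grows at most linearly in $n$, uniformly on $[0,T]$. The mean of $\|Q(t)\|$ is bounded on $[0,T]$, so all the sums and integrals converge absolutely.

\begin{lemma}\label{le:one}
For $i\in J$ we have $A_i+B_i\le C\nu_i$. For $i\in I\setminus J$,
$$
\frac1T\int_0^T(A_i+B_i)\,dt\le\EB\big[(\gamma_i-\theta_i(\tilde a))\varphi_i\big]+C\ell\nu_i\Big(\delta+\frac{\nu(I)}\delta\Big)+\frac DT .
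$$
\end{lemma}

\bp We use repeatedly the inequality
\begin{equation}\label{eq:log}
\log y\le\log u+y/u-1\qquad(y,u>0).
\end{equation}
The choice $u=1$ gives $A_i+B_i\le\lambda_i/\rho_i+\nu_i$, which proves the first claim. Now let $i\notin J$. Then $\tilde a$, $\beta_i$ and $\varphi_i$ do not depend on $n_i$.

\medskip\noindent{\it Arrivals.} Write $\lambda_i=\gamma_i+(\lambda_i-\gamma_i)$. If $\lambda_i>\gamma_i$, then $\rho_i=1$, and (\ref{eq:log}) with $u=1$ shows that the sum in $A_i$ is non-positive. So in every case we may replace $\lambda_i$ by $\gamma_i$ in an upper bound for $A_i$. Taking $u=e^{\varphi_i}$, and using $X_ie^{-\varphi_i}/\rho_i=a_i/\tilde a_i$, we get
$$
A_i\le\gamma_i\,\EE\big[\varphi_i-1+a_i/\tilde a_i\big].
$$

\noindent{\it Departures.} In the terms of $B_i$ with $\hat\beta_i(n)>0$, take $u=e^{-\varphi_i}\hat\beta_i(n)/\beta_i$. The term $y/u$ then contributes
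$$
\nu_i\rho_ie^{\varphi_i}\beta_i\,p(n-e_i)=\tilde a_i\beta_i\,p(n-e_i).
$$
Therefore
$$
B_i\le\EE\big[a_i\hat\beta_i\big(-\varphi_i-1+\log(\hat\beta_i/\beta_i)\big)+\tilde a_i\beta_i\big].
$$
Since $\beta_i\ge1/\kappa$, we have $\hat\beta_i\log(\hat\beta_i/\beta_i)\le\kappa|\hat\beta_i-\beta_i|$. Together with (\ref{eq:bounds}), this gives
$$
B_i\le\EE\big[-a_i\beta_i\varphi_i+\beta_i(\tilde a_i-a_i)\big]+C\ell\nu_i\,\EE|\hat\beta_i-\beta_i| .
$$

\noindent{\it Time average.} The quantities $\tilde a$, $\beta_i$ and $\varphi_i$ are functions of $X_J$. Under $\EB$ we may thus replace $a_i$ by $\hat a_i$ in the two bounds. By (\ref{eq:bounds}), $\hat a_i/\tilde a_i\le1$, and replacing $\hat a_i$ by $\tilde a_i$ in the other terms costs at most $C\ell\delta\nu_i$. We obtain
$$
\frac1T\int_0^T(A_i+B_i)\,dt\le\EB\big[(\gamma_i-\tilde a_i\beta_i)\varphi_i\big]+C\ell\nu_i\big(\delta+\EB|\hat\beta_i-\beta_i|\big).
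$$
Finally, $\beta_i$ is a function of $Q_I$. So at each time,
$$
\EE|\hat\beta_i-\beta_i|\le\EE\big|\EE[\chi_i(Z)-b_i(a)\mid Q_I]\big|+\EE|b_i(a)-b_i(\tilde a)| .
$$
We conclude by Lemmas \ref{le:avg} and \ref{le:pin}. The times $t<t_0+1/\delta$ account for the term $D/T$. \ep

\subsubsection{Step 4: Summation over a random sample}

Let $I$ consist of $J$ together with each $i\notin J$, chosen independently with probability $\delta^2w_i$. Write $\langle\cdot\rangle$ for the average over this choice. Since $\nu(J)\le\delta^3$ and $\nu_i\le\delta^7$, we have $\langle\nu(I)\rangle\le C\delta^2$ and $\langle\nu(I)^2\rangle\le C\delta^4$.

Insert Lemma \ref{le:one} in (\ref{eq:H}) and average over $I$. This gives
$$
\frac{\langle H_I(T)-H_I(0)\rangle}T\le\delta^2\sum_{i=1}^Nw_i\,\EB\big[(\gamma_i-\theta_i(\tilde a))\varphi_i\big]+C\ell\delta^3+\frac DT .
$$
Here the indices $i\in J$ have been added to the sum, at a cost of at most $C\ell\nu(J)$. Recall that $\gamma_i=\theta_i(\xi)$ and $\varphi_i=\log(\tilde a_i/\xi_i)$. By A3, the sum is at most $-\kappa^{-1}\EB\max_i(b_i(\tilde a)-b_i^*)^2$. By Lemma \ref{le:pin},
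$$
d_T^2\le2\,\EB\max_i(b_i(\tilde a)-b_i^*)^2+C\delta^2 .
$$
Hence
\begin{equation}\label{eq:upper}
\langle H_I(T)-H_I(0)\rangle\le\delta^2\,T\big(C\ell\delta-d_T^2/C\big)+D .
\end{equation}

On the other hand, $H_I(t)$ equals $\sum_{i\in I}\log(1/\rho_i)\,\EE Q_i(t)$ minus the Shannon entropy of $Q_I(t)$. This entropy is non-negative at time $0$. For small $\zeta$ we have $\EE|Q_i(T)-q_i|\le CT$, and an integer random variable with absolute mean at most $m$ has entropy at most $C+\log(1+m)$. So the entropy of $Q_I(T)$ is at most $D\log T$, uniformly in $x$. Moreover $\sum_{j\in J}\EE|Q_j(T)-Q_j(0)|\le C\delta^3T$. It follows that
$$
\langle H_I(T)-H_I(0)\rangle\ge\delta^2\big(\EE W(Q(T))-\EE W(Q(0))\big)-C\delta^3T-D\log T .
$$
Comparing with (\ref{eq:upper}) and dividing by $\delta^2$ proves (\ref{eq:key}). \ep

\subsection{Proof of Theorem \ref{th:thru}}

Lemma \ref{le:avg} with $I=\emptyset$ gives, for all $x$ and $i$,
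\begin{equation}\label{eq:chi}
\Big|\frac1T\int_0^T\EE_x\chi_i(Z(t))\,dt-b_i^*\Big|\le d_T(x)+C\delta+\frac DT .
\end{equation}
Fix an integer $T\ge2$ and let $x_k$ be the state at time $kT$. The increments of $W(Q)$ over the intervals $[kT,(k+1)T]$ have bounded second moments. By the law of large numbers for martingales, the sum of the first $n$ increments differs by $o(n)$ from the sum of their conditional means. Since $W\ge0$, (\ref{eq:key}) yields, almost surely,
$$
\limsup_n\frac1n\sum_{k<n}d_T(x_k)^2\le C\alpha^2+\frac{D\log T}T .
$$
Apply the same law of large numbers to the integrals of $\chi_i(Z)$ over these intervals. Using (\ref{eq:chi}) and Cauchy--Schwarz, and letting $T\to\infty$, we get almost surely
$$
\limsup_{t\to\infty}\Big|\frac1t\int_0^t\chi_i(Z(s))\,ds-b_i^*\Big|\le C\alpha .
$$

Let $Y_i(t)$ be $Q_i(0)$, plus the number of arrivals at $i$ up to time $t$, minus the number of rings of clock $i$ at times $s\le t$ with $\chi_i(Z(s-))=1$. The number of these rings is $\nu_i\int_0^t\chi_i(Z(s))\,ds+o(t)$. Thus
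$$
\limsup_{t\to\infty}\frac1t\sup_{s\le t}\big|Y_i(s)-(\lambda_i-\nu_ib_i^*)s\big|\le C\alpha\nu_i .
$$
We have $Q_i(t)=Y_i(t)-\min(0,\inf_{s\le t}Y_i(s))$, and this reflection map is $2$-Lipschitz for the supremum norm. Since $(\lambda_i-\nu_ib_i^*)^+=\lambda_i-\gamma_i$, it follows that
\begin{equation}\label{eq:growth}
\limsup_{t\to\infty}\Big|\frac{Q_i(t)}t-(\lambda_i-\gamma_i)\Big|\le C\alpha\nu_i .
\end{equation}
The theorem follows because $M_i(t)=\lambda_it-Q_i(t)+o(t)$. \ep

\subsection{Proof of Theorem \ref{th:stab}}

Part (b) is immediate from (\ref{eq:growth}). For (a), the function $W$ alone does not suffice, since its drift may be slightly positive when $d_T$ is small. In that case, however, every long queue drains. We therefore add to $W$ a smooth version of the longest draining time.

Let $\eta=\min_i(b_i^*-\lambda_i/\nu_i)>0$. Choose $r\ge2$ with $N^{1/r}\le2$, and define
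$$
U(q)=\Big(\sum_i(q_i/\nu_i)^r\Big)^{1/r},\qquad s_i(q)=\Big(\frac{q_i}{\nu_iU(q)}\Big)^{r-1}.
$$
Then $\partial_iU=s_i/\nu_i$. The vector $s(q)$ has norm $1$ in $\ell^{r/(r-1)}$, so $1\le\sum_is_i(q)\le2$.

Fix $T$, and let $o(1)$ denote terms tending to $0$ as $\|q\|\to\infty$. The function $U$ is Lipschitz, homogeneous of degree one, and continuously differentiable away from the origin. Also $\|Q(T)-q\|$ is dominated by a Poisson variable whose mean does not depend on $x$. Hence
$$
\EE_xU(Q(T))-U(q)=\sum_is_i(q)\int_0^T\Big(\frac{\lambda_i}{\nu_i}-\EE_x\big[X_i(t)\chi_i(Z(t))\big]\Big)dt+o(1).
$$
We may drop the factor $X_i(t)$ at a cost $o(1)$. Indeed, if $q_i$ is large, then $Q_i$ is unlikely to reach $0$ before time $T$, while if $q_i$ stays bounded, then $s_i(q)\to0$. By (\ref{eq:chi}),
$$
\EE_xU(Q(T))-U(q)\le T\big(-\eta+2d_T(x)+C\delta\big)+D+o(1).
$$

Set $V=U+W/\alpha$. Adding (\ref{eq:key}) divided by $\alpha$, and using $2d-d^2/(C\alpha)\le C\alpha$, we obtain
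$$
\EE_xV(Q(T))-V(q)\le T(C_1\alpha-\eta)+D\log T+o(1),
$$
where $C_1$ depends only on $\kappa$. If $\eta>C_1\alpha$, we can fix $T$ so large that the right side is at most $-1$ outside a finite set. By Foster's criterion the process sampled at the multiples of $T$ is positive recurrent, and so is $(Q,Z)$. \ep

\subsection{Proof of Theorem \ref{th:dec}}

We may assume that $|I|\alpha\le1$, since otherwise the bound is trivial. Let $L^0$ and $P_t^0$ be the generator and semigroup of independent M/M/1 queues indexed by $I$, with arrival rates $\lambda_i$ and service rates $\nu_ib_i^*$. Their invariant law is $m(n)=\prod_{i\in I}(1-\rho_i)\rho_i^{n_i}$. Let $f$ be the indicator of the point $n$.

Couple two copies of these queues, started from $q$ and $q-e_i$, using the same clocks. They differ by $e_i$ until the $i$-th coordinate of the first copy reaches $0$, and they agree afterwards. The values of $f$ can differ only while this coordinate equals $n_i$ or $n_i+1$. A random walk with these rates spends an expected time at most $1/(\nu_ib_i^*-\lambda_i)$ at any given level. Therefore
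$$
\int_0^\infty|P_t^0f(q)-P_t^0f(q-e_i)|\,dt\le\frac2{\nu_i\eta}.
$$
As $m$ has finite mean, $u(q)=\int_0^\infty(P^0_tf(q)-m(n))\,dt$ is well defined. It satisfies $L^0u=m(n)-f$, and the functions
$$
G_i(q)=\nu_i\ind\{q_i>0\}\big(u(q-e_i)-u(q)\big)
$$
are bounded by $2/\eta$. Dynkin's formula for the original process, started at $x$, reads
$$
\frac{\EE_xu(Q_I(T))-u(Q_I(0))}T=m(n)-\EB f(Q_I)+\sum_{i\in I}\EB\big[(\chi_i(Z)-b_i^*)\,G_i(Q_I)\big].
$$

For $i\in I$ we have $\gamma_i=\lambda_i$. By (\ref{eq:growth}) and uniform integrability, $\limsup_T\EE_xQ_i(T)/T\le C\alpha\nu_i$. So the absolute value of the left side has upper limit at most $C|I|\alpha/\eta$. By Lemma \ref{le:avg}, each term of the last sum is bounded in absolute value by
$$
\frac2\eta\Big(C\delta+C|I|\delta^6+\frac DT+d_T(x)\Big).
$$
Here $|I|\delta^6\le\alpha$. Finally, $\limsup_Td_T(x)\le C\alpha$ by (\ref{eq:key}), because $W\ge0$. This proves the theorem. \ep

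\section{A reversibility criterion}\label{sec:crit}

We now give a family of environments for which A1--A3 follow from A0.
\begin{itemize}
\item[A4.] The space $\cZ$ is a family of subsets of $\{1,\ldots,N\}$ that contains the singletons and is hereditary: subsets of members are members. We have $\chi_i(z)=1$ if and only if $i\notin z$ and $z\cup\{i\}\in\cZ$. In that case $\sigma_i(z)=z\cup\{i\}$, and otherwise $\sigma_i(z)=z$. Under $K$, each $i\in z$ leaves $z$ at rate $\mu_i$.
\end{itemize}
The process $(Q,Z)$ is then irreducible, and $K_a$ is reversible with respect to
$$
\pi_a(z)=\frac1{\Phi(a)}\prod_{i\in z}\frac{a_i}{\mu_i},\qquad \Phi(a)=\sum_{z\in\cZ}\prod_{i\in z}\frac{a_i}{\mu_i}.
$$

\begin{lemma}\label{le:crit}
Assume A4, A0 with a constant $\kappa_0$, and $1/\kappa_0\le\mu_i\le\kappa_0$ for all $i$. Then A0--A3 hold with a constant $\kappa$ that depends only on $\kappa_0$.
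\end{lemma}

\bp In this proof $C$ depends only on $\kappa_0$. Note that $\sum_i\nu_i/\mu_i\le\kappa_0^2$.

\medskip\noindent{\it Assumption A1.} Give each $i$ a termination clock of rate $\mu_i$. Let $Y$ be the set-valued process that $i$ joins at each ring of its attempt clock, regardless of $\cZ$, and leaves at each ring of its termination clock. An environment driven by the same clocks and initially contained in $Y$ remains contained in $Y$.

The size of $Y$ is dominated by an M/M/$\infty$ queue with arrival rate $\kappa_0$ and service rate $1/\kappa_0$. The mean time for this queue to empty from $n$ customers is at most $Cn$. Run two copies of the chain $K_a$, from $z$ and from a set $z'$ of law $\pi_a$, with $Y(0)=z\cup z'$. They coincide once $Y$ is empty, and $\EE|z'|\le\kappa_0^2$. Markov's inequality gives the first part of A1 with $g(z)=C(1+|z|)$. For the original process, the same domination gives $\EE_x|Z(t)|\le Ne^{-t/\kappa_0}+\kappa_0^2$. This is the second part.

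\medskip\noindent{\it Assumption A2.} We have $1\le\Phi(a)\le e^{\kappa_0^2}$, so $b_i(a)\ge\pi_a(\emptyset)\ge e^{-\kappa_0^2}$. For a family $F$ of subsets, put
$$
\Phi_F(a)=\sum_{z\in F}\prod_{i\in z}\frac{a_i}{\mu_i}=\sum_{n\ge0}\frac1{n!}\sum_{i_1,\ldots,i_n}\ind_F(i_1,\ldots,i_n)\prod_{l=1}^n\frac{a_{i_l}}{\mu_{i_l}},
$$
where $\ind_F$ equals $1$ when the indices are distinct and form a member of $F$, and $0$ otherwise. Let $\Delta$ be the supremum in A2.

In $\Phi_F(a)-\Phi_F(a')$, replace $a$ by $a'$ one factor at a time. When the $l$-th factor is replaced, fix the other indices and bound their factors by the corresponding ratios $\nu/\mu$. What remains is the absolute value of $\sum_jf_j(a_j-a'_j)$, for a deterministic $f$ with $|f_j|\le\kappa_0$. Hence
$$
\EE|\Phi_F(a)-\Phi_F(a')|\le\sum_{n\ge1}\frac{n\,\kappa_0^{2(n-1)}}{n!}\,\kappa_0\Delta=\kappa_0e^{\kappa_0^2}\Delta .
$$
Now $b_i=\Phi_F/\Phi$ with $F=\{z\in\cZ:\chi_i(z)=1\}$, and $\Phi\ge\max(1,\Phi_F)$. This proves A2.

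\medskip\noindent{\it Assumption A3.} As $\cZ$ is hereditary, $z\mapsto z\cup\{i\}$ is a bijection from $\{\chi_i=1\}$ onto the members of $\cZ$ containing $i$. So $\pi_a(i\in z)=\theta_i(a)/\mu_i$. By Pinsker's inequality,
\begin{equation}\label{eq:mono}
\sum_i\frac{\theta_i(a)-\theta_i(a')}{\mu_i}\log\frac{a_i}{a'_i}=\sum_z\big(\pi_a(z)-\pi_{a'}(z)\big)\log\frac{\pi_a(z)}{\pi_{a'}(z)}\ge\|\pi_a-\pi_{a'}\|^2 .
\end{equation}
Since $|b_i(a)-b_i(a')|\le\|\pi_a-\pi_{a'}\|$, A3 holds with $w_i=1/(\kappa_0\mu_i)$. \ep

\section{Application to carrier sensing protocols}\label{sec:app}

\subsection{The protocol and the interference model}

Consider $N$ users, and let $\cZ$ be the family of sets of users that may transmit together. We require only that each user can transmit alone, and that a feasible set stays feasible when a user stops. The independent sets of any interference graph qualify. So do the sets defined by signal-to-interference thresholds, in which interference adds up.

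Packets reach user $i$ as a Poisson process of rate $\lambda_i$. The user runs an exponential back-off timer of rate $\nu_i$ while its buffer is non-empty, it is not transmitting, and it could start without violating the constraint. When the timer expires, one packet leaves the buffer and is transmitted for an exponential time of rate $\mu_i$. Taking for $Z$ the set of transmitting users, we obtain exactly the system of Assumption A4.

\subsection{Stability region and throughputs}

\begin{theorem}\label{th:csma}
Suppose that $\sum_i\nu_i\le\kappa$, and that $\nu_i\le\eps\le1$ and $\lambda_i/\nu_i,\ \mu_i\in[1/\kappa,\kappa]$ for all $i$. Let $\xi$ be the maximizer of
\begin{equation}\label{eq:prog}
\sum_i\frac{\lambda_i}{\mu_i}\log a_i-\log\Phi(a)\qquad\mbox{over }0<a_i\le\nu_i .
\end{equation}
Then the conclusions of Theorems \ref{th:thru}, \ref{th:stab} and \ref{th:dec} hold. The constants depend on $\kappa$ only, and not on $N$ or on the interference constraint.
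\end{theorem}

\bp The objective is concave in $\log a$, and its derivative with respect to $\log a_i$ is $(\lambda_i-\theta_i(a))/\mu_i$. The optimality conditions are thus equivalent to (\ref{eq:fix}). Lemmas \ref{le:crit} and \ref{le:fix} complete the proof. \ep

We now specialize to the classes of \cite{bmp,cblw}. Fix a finite graph, whose vertices are called classes. Class $c$ contains $N_c$ users, with rates $\lambda_c/N_c$, $\nu_c/N_c$ and $\mu_c$. Two users interfere when their classes are equal or adjacent. Let $\pi_a$, $b_c$, $\theta_c$, $\xi_c$, $b_c^*$ and $\rho_c$ refer to the network with a single user of rates $\lambda_c,\nu_c,\mu_c$ in each class. Set
$$
\cR=\{\theta(a):\ 0<a_c<\nu_c\mbox{ for all }c\}.
$$

\begin{coro}\label{co:class}
Let $\min_cN_c\to\infty$, on any graph.
\begin{itemize}
\item[(a)] If $\lambda\in\cR$, the network is eventually positive recurrent. The stationary law of any fixed number of buffers converges to a product of geometric laws, with parameter $\rho_c$ for a user of class $c$.
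\item[(b)] If $\lambda$ lies outside the closure of $\cR$, the network is eventually transient.
\item[(c)] In all cases, the long-run throughput of class $c$ is almost surely within $O((\min_cN_c)^{-1/15})$ of $\min(\lambda_c,\nu_cb_c^*)$.
\end{itemize}
\end{coro}

\bp At most one user per class transmits, so $\Phi$ and the $b_i$ depend only on the total attempt rate of each class. The fixed point of the large network is therefore $\xi_i=\xi_c/N_c$, with $b_i^*=b_c^*$, for $i$ in class $c$. Theorem \ref{th:csma} applies with $\kappa$ fixed and $\eps=\max_c\nu_c/N_c$.

If $\lambda=\theta(a)$ with $a_c<\nu_c$ for all $c$, then $\xi=a$, and $\lambda_c<\nu_cb_c^*$ for all $c$. This gives (a). If $\lambda_c\le\nu_cb_c^*$ for all $c$, then $\lambda=\theta(\xi)$ lies in the closure of $\cR$. This gives (b). Part (c) is Theorem \ref{th:thru}. \ep

\subsection{Global stability in the mean field regime}

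Suppose that $N_c/N\to p_c>0$. It is shown in \cite{cblw} that, after time is accelerated by $N$, the proportions $x_{c,n}$ of class-$c$ users holding $n$ packets converge to the solution of
\begin{equation}\label{eq:ode}
p_c\frac{dx_{c,n}}{dt}=\lambda_c\big(x_{c,n-1}\ind_{n>0}-x_{c,n}\big)+\nu_cb_c(a)\big(x_{c,n+1}-x_{c,n}\ind_{n>0}\big),\qquad a_c=\nu_c(1-x_{c,0}).
\end{equation}
The results above do not use this equation. For completeness we prove its global stability, which is the analogue of Assumption A10 of \cite{bmp}. The proof is Step 3 without the error terms.

\begin{theorem}\label{th:ode}
On any graph, if $\lambda\in\cR$ and each $x_c(0)$ is a probability with finite mean, then $x_{c,n}(t)\to(1-\rho_c)\rho_c^n$ as $t\to\infty$, for all $c$ and $n$.
\end{theorem}

\bp Let $H_c(t)$ be the entropy of $x_c(t)$ relative to the geometric law $m_c(n)=(1-\rho_c)\rho_c^n$. It is non-negative, and it is finite at time $0$.

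Suppose first that $x_c(0)\ge\zeta m_c$ for some $\zeta>0$ and all $c$. As in Step 3, we may then differentiate term by term. With $r_c=1-x_{c,0}$, Jensen's inequality gives
\begin{align*}
p_c\frac{dH_c}{dt}&=\lambda_c\sum_{n\ge0}x_{c,n}\log\frac{x_{c,n+1}}{\rho_cx_{c,n}}+\nu_cb_c(a)\sum_{n\ge1}x_{c,n}\log\frac{\rho_cx_{c,n-1}}{x_{c,n}}\\
&\le\big(\lambda_c-\nu_cr_cb_c(a)\big)\log\frac{r_c}{\rho_c}=\big(\theta_c(\xi)-\theta_c(a)\big)\log\frac{a_c}{\xi_c}.
\end{align*}
Divide by $\mu_c$, sum over $c$, and use (\ref{eq:mono}). This yields
\begin{equation}\label{eq:int}
\int_0^\infty\|\pi_{a(t)}-\pi_\xi\|^2\,dt\le\sum_c\frac{p_c}{\mu_c}H_c(0).
\end{equation}
For a general initial condition, apply this to $(1-\zeta)x_c(0)+\zeta m_c$, whose relative entropy is at most $H_c(0)$. The vector field in (\ref{eq:ode}) is Lipschitz in $\ell^1$, so solutions depend continuously on their initial values. By Fatou's lemma, (\ref{eq:int}) survives the limit $\zeta\to0$.

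The integrand in (\ref{eq:int}) is a Lipschitz function of $t$, so it tends to $0$. Hence $b_c(a(t))\to b_c^*$. Thus $x_c(t)$ is the law of an M/M/1 queue whose ratio of arrival rate to service rate tends to $\rho_c<1$. From some time on, this queue lies between two M/M/1 queues with constant loads arbitrarily close to $\rho_c$. The result follows. \ep

\subsection{An example}

Take the three-class network of \cite{bmp}, in which class 2 interferes with classes 1 and 3, and classes 1 and 3 do not hear each other. Let all $\mu_c=1$. Then $\Phi(a)=(1+a_1)(1+a_3)+a_2$. The equation $\theta(a)=\lambda$ has a solution if and only if $\lambda_1+\lambda_2<1$ and $\lambda_2+\lambda_3<1$. The solution is
$$
a_1=\frac{\lambda_1}{1-\lambda_1-\lambda_2},\qquad
a_2=\frac{\lambda_2(1-\lambda_2)}{(1-\lambda_1-\lambda_2)(1-\lambda_2-\lambda_3)},\qquad
a_3=\frac{\lambda_3}{1-\lambda_2-\lambda_3}.
$$
By Corollary \ref{co:class}, a large network is stable when $a_c<\nu_c$ for the three classes, and its buffers are then asymptotically independent and geometric with parameters $a_c/\nu_c$. It is unstable when $a_c>\nu_c$ for some class.

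These formulas quantify the disadvantage of the middle class. Suppose that the three classes have the same load $\lambda$ and the same back-off rate. Then $a_2/a_1=(1-\lambda)/(1-2\lambda)>1$, so the middle class is the first to saturate. As $\lambda$ approaches $1/2$, the back-off rate it needs becomes arbitrarily larger than that of its neighbors.

\end{document}
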